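# An elementary proof of the 5/4 theorem for pinned distances and trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ou and Taylor proved that a compact planar set of Hausdorff dimension greater than $5/4$ contains a point at which every pinned tree has a positive-measure set of edge lengths. We give a short, self-contained proof, which includes the underlying pinned distance theorem of Guth, Iosevich, Ou and Wang. It uses no decoupling, radial projection theorem, regularization of measures or induction on scales. After large wave packets are discarded once, the main estimate follows from two applications of classical $L^4$ orthogonality.

## 1. Introduction

Let $\mathcal T$ be a tree with $k\ge1$ edges and one pinned vertex. Label the vertices $0,\dots,k$ so that $0$ is pinned and each $i\ge1$ has a parent $p(i)<i$. For $x\in E\subset\mathbb R^2$, put
$$
\Delta_x^{\mathcal T}(E)=\Big\{\big(|x_i-x_{p(i)}|\big)_{i=1}^k:\ x_0=x,\quad x_0,\dots,x_k\in E\text{ distinct}\Big\}.
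$$
A different ordering of the edges only permutes the coordinates.

**Theorem 1** (Ou–Taylor [OT, Theorem 1.1]). *Let $E\subset\mathbb R^2$ be compact with $\dim_H E>5/4$. There is a point $x\in E$ such that, for every $k\geq 1$ and every tree $\mathcal T$ with $k$ edges, pinned at any vertex, $\Delta_x^{\mathcal T}(E)$ has positive $k$-dimensional Lebesgue measure.*

We deduce it from the following form of the pinned distance theorem of [GIOW], which we prove in full.

**Theorem 2.** *Let $\mu$ be a compactly supported Borel probability measure on $\mathbb R^2$ with $\mu(B(x,\rho))\le C\rho^{\sigma}$ for all $x$ and $\rho>0$, where $\sigma>5/4$. Let $\nu_x$ be the image of $\mu$ under $y\mapsto|x-y|$. Then $\nu_x$ is absolutely continuous for $\mu$-almost every $x$.*

### Previous results

Above dimension $3/2$, chains were treated by Bennett, Iosevich and Taylor [BIT], and trees by Iosevich and Taylor [IT]. Liu [L] reached $4/3$ for pinned distances and chains. Ou and Taylor derived Theorem 1 from the estimates of [GIOW] by an induction on trees.

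Theorem 1 contains the pinned distance theorem, which is the difficult part. We know of two proofs of that theorem.

- Guth, Iosevich, Ou and Wang [GIOW] combine Liu's $L^2$ identity, Orponen's radial projection theorem [O], and a refined decoupling inequality. They prove the last by induction on scales from the Bourgain–Demeter theorem [BD].
- Gan, Liu and Wu [GLW] avoid decoupling. They decompose the measure into uniform pieces and prove a structure lemma for branching functions. They then combine a multiscale good–bad decomposition, iterated $L^2$ ball inflation and a weighted $L^2$ estimate. Their method also improves the threshold when the packing dimension is less than $2$, which we do not attempt.

The unpinned Falconer conjecture is the subject of the recent preprint [OAI]; see also [BIY, I+]. The theorem there concerns the full distance set and does not provide a pin. To our knowledge, $5/4$ remains the best threshold for pinned distances in general planar sets.

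### What is new

The new contribution is the proof. At frequency $R$ it has three steps.

1. Discard the wave packets whose mass or amplitude is well above average. They are few by Chebyshev's inequality, and Plancherel's theorem shows that any small family of packets is negligible in $L^1$.
2. For the remaining packets, the triangle inequality in $L^1$ handles pairs of nearby directions. Only transversal pairs are left, so no rescaling or iteration is needed.
3. For transversal pairs, use the square function at the single angular scale $R^{-1/4}$. Where it is bounded, Cauchy–Schwarz suffices. The set where it is large has area $O(R^{-1/4})$, and there the $L^4$ estimate suffices.

Several ingredients are borrowed. Estimating a bad part in $L^1$ comes from [GIOW], and working in $L^2$ of the radial frequency from [L]. The $L^4$ orthogonality is due to Fefferman [F] and Córdoba [C]. Pruning by amplitude and isolating the oscillating part of a square function belong to the high–low method [GSW, GMW]; see also [LY]. Lemma 6(i) is the kernel estimate of [SSS], and Lemma 6(iii) uses Kaufman's computation [K].

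Beyond basic Fourier analysis, we quote only Frostman's lemma, the Fourier formula for energy, and the leading asymptotics of the Bessel function $J_0$. All three are in [M].

## 2. Notation and two standard facts

After translating and dilating, we may assume that $\mu$ is supported in the unit disc. Fix $s$ with $5/4<s<\min(\sigma,2)$. Write
$$
\hat\mu(\xi)=\int e^{-iy\cdot\xi}\,d\mu(y),\qquad e_\alpha=(\cos\alpha,\sin\alpha),\qquad e_\alpha^\perp=e_{\alpha+\pi/2}.
$$
Since $s<\sigma$, the energy $\iint|x-y|^{-s}\,d\mu\, d\mu=c_s\int|\hat\mu|^2|\xi|^{s-2}\,d\xi$ is finite. Also $|\hat\mu|\le1$. Hence
$$
\int_0^{2\pi}\!\!\int_L^\infty|\hat\mu(re_\alpha)|^2\,dr\,d\alpha\lesssim(1+L)^{1-s}\qquad(L\ge0).\tag{1}
$$

In Sections 3 and 4, $R$ is large and
$$
\delta=2\pi/\lfloor R^{1/2}\rfloor,\qquad\text{so that}\qquad 2\le R\delta^2\lesssim1.
$$
Implicit constants may depend on $\mu$, $s$ and fixed cutoff functions, but never on $R$. Dyadic intervals are half-open.

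The *spectrum* of a function is the support of its Fourier transform. Fix a radial Schwartz function $\Phi\ge0$ with spectrum in the unit disc and with $\Phi\ge1$ on the unit disc. A multiple of $|\check\varphi|^2$ will do, where $\varphi\ge0$ is a radial bump supported in $B(0,1/2)$.

**(O) Orthogonality.** If no point lies in more than $M$ of the spectra of functions $h_i\in L^2$, then $\int|\sum h_i|^2\le M\sum\int|h_i|^2$. This follows from Plancherel and Cauchy–Schwarz.

**(S) Sampling.** Suppose a Schwartz function $h$ has spectrum in an $O(1/\rho_1)\times O(1/\rho_2)$ rectangle. If $Q$ runs over a grid of $\rho_1\times\rho_2$ rectangles with the same axes, then
$$
\rho_1\rho_2\sum_Q\sup_Q|h|^2\lesssim\int|h|^2.
$$
Indeed, after an affine change of variables and a modulation, $\rho_1=\rho_2=1$ and $h=h*\varphi$ for a fixed Schwartz function $\varphi$. Then $|h|^2\lesssim|h|^2*|\varphi|$, and $\sum_Q\sup_{x\in Q}|\varphi(x-y)|\lesssim1$ for every $y$.

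We work with continuous functions $g(x,r)$ on $\mathbb R^2\times[R/2,2R]$ that are Schwartz in $x$, uniformly in $r$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ always refer to $L^2([R/2,2R],dr)$. Thus $\|g\|$ is a function of $x$.

## 3. The main estimate

Let $U=[j,j+1)$ with $j\in\mathbb Z$. Let $\Theta'\subset U$ be a set whose points are at least $5\delta$ apart. Suppose that functions $g_\theta$, $\theta\in\Theta'$, satisfy:

**(a)** the spectrum of $g_\theta(\cdot,r)$ lies within $O(1)$ of the arc $\{re_\alpha:|\alpha-\theta|\le2\delta\}$;

**(b)** $\|g_\theta\|^2\lesssim\delta$ everywhere, and $\sum_\theta\int\|g_\theta\|^2\,dx\lesssim1$.

For an interval $I$, write $g_I=\sum_{\theta\in I\cap\Theta'}g_\theta$.

**Proposition 3.** *If $I,J\subset U$ are distinct, non-adjacent dyadic intervals of length $\kappa\ge R^{-1/4}$, then*
$$
\int\|g_I\|^2\|g_J\|^2\,d\mu\lesssim\kappa^{-2}R^{1/2}.
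$$

The geometry needed for the proof is the chord identity
$$
e_\alpha-e_{\alpha'}=2\sin\Big(\frac{\alpha-\alpha'}2\Big)\,e^\perp_{(\alpha+\alpha')/2}.\tag{2}
$$

**Lemma 4** ($L^4$ orthogonality). *Let $I,J\subset U$ be disjoint dyadic intervals with $\operatorname{dist}(I\cap\Theta',J\cap\Theta')\ge\gamma\ge5\delta$. Partition them into dyadic intervals $\tau\subset I$ and $\tau'\subset J$ of length $\lambda\ge\delta$. Let $W$ be a bounded function with spectrum in the disc $\{|\xi|\le\Lambda\}$, where $\Lambda\ge1$. Then*
$$
\int|W|^2\|g_I\|^2\|g_J\|^2\,dx\lesssim\Big(1+\frac{\Lambda}{R\gamma\lambda}\Big)^2\sum_{\tau,\tau'}\int|W|^2\|g_\tau\|^2\|g_{\tau'}\|^2\,dx.
$$

*Proof.* Assume that $I$ lies to the left of $J$, and fix $r,r'$. Every point of the spectrum of $Wg_\tau(\cdot,r)g_{\tau'}(\cdot,r')$ has the form
$$
re_\alpha+r'e_\beta+O(\Lambda),
$$
with $\alpha$ within $2\delta$ of $\tau\cap\Theta'$ and $\beta$ within $2\delta$ of $\tau'\cap\Theta'$. In particular, $\gamma/5\le\beta-\alpha\le2$.

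Suppose the same point arises from another pair of intervals, with angles $\alpha',\beta'$. Then
$$
r(e_\alpha-e_{\alpha'})+r'(e_\beta-e_{\beta'})=O(\Lambda).
$$
Take the inner product with $e_{(\beta+\beta')/2}$. By (2),
$$
2r\sin\Big(\frac{\alpha-\alpha'}2\Big)\sin\Big(\frac{(\beta-\alpha)+(\beta'-\alpha')}2\Big)=O(\Lambda).
$$
The second sine is $\gtrsim\gamma$, so $|\alpha-\alpha'|\lesssim\Lambda/(R\gamma)$. Likewise $|\beta-\beta'|\lesssim\Lambda/(R\gamma)$. The spectra therefore overlap $O\big((1+\Lambda/(R\gamma\lambda))^2\big)$ times. Apply (O) and integrate in $r$ and $r'$. ∎

*Proof of Proposition 3.* Let $\ell$ be the power of $2$ in $(\frac12R^{-1/4},R^{-1/4}]$, and let $\tau$ run over the dyadic subintervals of $U$ of length $\ell$. Put
$$
S=\sum_\tau\|g_\tau\|^2,\qquad H=S-\sum_\theta\|g_\theta\|^2.
$$
By (b), $\sum_{\theta\in A}\|g_\theta\|^2\lesssim|A|$ for every interval $A$ of length at least $\delta$. In particular,
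$$
S\lesssim1+|H|.\tag{3}
$$

**Step 1: $\int H^2\,dx\lesssim\ell$.** For a dyadic interval $A\subset U$ with left half $A^-$ and right half $A^+$, put $h_A=\langle g_{A^+},g_{A^-}\rangle$. Then
$$
\|g_A\|^2=\|g_{A^-}\|^2+\|g_{A^+}\|^2+2\operatorname{Re}h_A.
$$
A dyadic interval of length at most $5\delta$ contains at most one point of $\Theta'$. Telescoping gives
$$
H=2\operatorname{Re}\sum_{5\delta<|A|\le\ell}h_A.
$$
Apply Lemma 4 to $A^-,A^+$ with $W=1$, $\Lambda=1$, $\gamma=5\delta$ and $\lambda\in[\delta,2\delta)$. Since $R\delta^2\ge2$, we get
$$
\int|h_A|^2\le\int\|g_{A^-}\|^2\|g_{A^+}\|^2\lesssim\int\Big(\sum_{\theta\in A}\|g_\theta\|^2\Big)^2\lesssim|A|\sum_{\theta\in A}\int\|g_\theta\|^2.\tag{4}
$$

Every point of the spectrum of $h_A$ has the form
$$
r(e_\beta-e_\alpha)+O(1),\qquad\text{with }\alpha,\beta\text{ within }2\delta\text{ of }A\text{ and }\beta-\alpha\ge\delta.\tag{5}
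$$
By (2), this chord has direction $e^\perp_{(\alpha+\beta)/2}$ and length $\gtrsim R\delta\ge1/\delta$. So the spectrum of $h_A$ lies in the sector of vectors whose argument is within $O(\delta)$ of $A+\pi/2$.

For intervals $A$ of a fixed length $2^{-i}>5\delta$, these sectors overlap $O(1)$ times. By (O), (4) and (b), the function $\sum_{|A|=2^{-i}}h_A$ has $L^2(dx)$ norm $O(2^{-i/2})$. Summing the geometric series over $2^{-i}\le\ell$ proves the claim.

**Step 2: where $H$ is small.** By (5), the spectrum of $H$ lies in a disc of radius $O(R\ell)$. Take a grid of squares $Q$ of side $\rho=1/(R\ell)$, and let $\Omega$ be the union of those with $\sup_Q|H|>1$. By (S) and Step 1,
$$
|\Omega|\lesssim\ell.
$$
Outside $\Omega$, Cauchy–Schwarz and (3) give $\|g_I\|^2\le\ell^{-1}S\lesssim\ell^{-1}$, and the same bound holds for $g_J$. Thus
$$
\int_{\Omega^c}\|g_I\|^2\|g_J\|^2\,d\mu\lesssim\ell^{-2}\lesssim R^{1/2}.
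$$

**Step 3: where $H$ is large.** Let $c_Q$ be the centre of $Q$, and put
$$
W(x)=\sum_{Q\subset\Omega}\Phi\big((x-c_Q)/\rho\big).
$$
Then $\mathbf 1_\Omega\le W\lesssim1$ and $\int W\lesssim\ell$, and $W$ has spectrum in $\{|\xi|\le R\ell\}$.

A square of side $1/R$ has $\mu$-measure $O(R^{-5/4})$. Hence (S) gives $\int|h|^2\,d\mu\lesssim R^{3/4}\int|h|^2\,dx$ whenever $h$ has spectrum in a disc of radius $O(R)$. Apply this to $h=Wg_I(\cdot,r)g_J(\cdot,r')$ and integrate in $r,r'$. Then use Lemma 4 with $\gamma=\kappa$, $\lambda=\ell$ and $\Lambda=R\ell$, followed by (3) and Step 1:
$$
\begin{aligned}
\int_\Omega\|g_I\|^2\|g_J\|^2\,d\mu
&\lesssim R^{3/4}\int W^2\|g_I\|^2\|g_J\|^2\,dx\\
&\lesssim\kappa^{-2}R^{3/4}\int W^2S^2\,dx\\
&\lesssim\kappa^{-2}R^{3/4}\int(W+H^2)\,dx\\
&\lesssim\kappa^{-2}R^{3/4}\ell\ \le\ \kappa^{-2}R^{1/2}.
\end{aligned}
$$
Together with Step 2, this proves the proposition. ∎

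## 4. An $L^1$ estimate for waves

Fix a smooth function $\psi_0$ on $[0,\infty)$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Put $\psi(r)=\psi_0(r)-\psi_0(2r)$, which is supported in $[1/2,2]$. Define
$$
u_R(x,t)=\int e^{i(x\cdot\xi+t|\xi|)}|\xi|^{-1/2}\psi(|\xi|/R)\,\hat\mu(\xi)\,d\xi.
$$

**Proposition 5.** *There is $c>0$ such that*
$$
\int\!\!\int_{-3}^3|u_R(x,t)|\,dt\,d\mu(x)\lesssim R^{-c}.
$$

### Directions and tubes

For $f\in L^2([R/2,2R])$, define
$$
\|f\|_*=\int_{-3}^3\Big|\int e^{itr}f(r)\,dr\Big|\,dt.
$$
This satisfies the triangle inequality, and $\|f\|_*\lesssim\|f\|$ by Cauchy–Schwarz and Plancherel.

Choose $\chi\in C_c^\infty(-1,1)$ with $\sum_{n\in\mathbb Z}\chi(\cdot-n)=1$. For $\theta\in\Theta:=\delta\mathbb Z\cap[0,2\pi)$, put
$$
f_\theta(x,r)=\Phi(x)\,r^{1/2}\psi(r/R)\int_{\mathbb R}e^{irx\cdot e_\alpha}\hat\mu(re_\alpha)\,\chi\Big(\frac{\alpha-\theta}\delta\Big)\,d\alpha.
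$$
The spectrum of $f_\theta(\cdot,r)$ lies within distance $1$ of the arc $\{re_\alpha:|\alpha-\theta|\le\delta\}$.

Polar coordinates give $\int e^{itr}\sum_\theta f_\theta(x,r)\,dr=\Phi(x)u_R(x,t)$. Since $\Phi\ge1$ on the support of $\mu$, Proposition 5 will follow from
$$
\int\Big\|\sum_\theta f_\theta\Big\|_*\,d\mu\lesssim R^{-c}.\tag{6}
$$

Let $w(v)=(1+|v|)^{-2}$, and note that $w(v)w(v')\le w(v-v')$. A *tube* is a pair $T=(\theta,n)\in\Theta\times\mathbb Z$. It stands for the strip of width $\delta$ around the line $x\cdot e_\theta^\perp=n\delta$. Define its weight, mass and amplitude by
$$
w_T(x)=w\big(\delta^{-1}x\cdot e_\theta^\perp-n\big),\qquad m_T=\int w_T\,d\mu,\qquad a_T=\sup_x\,w_T(x)\|f_\theta(x,\cdot)\|.
$$

**Lemma 6.**

(i) *For every tube $T=(\theta,n)$, we have $w_T\|f_\theta\|_*\lesssim m_T$ everywhere.*

(ii) *We have $\delta\sum_Ta_T^2\lesssim\sum_\theta\int\|f_\theta\|^2\,dx\lesssim R^{1-s}$.*

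(iii) *For every finite set $\mathcal B$ of tubes and every $L\ge0$,*
$$
\sum_{T\in\mathcal B}m_T^2\lesssim L^2\delta^2\,\#\mathcal B+(1+L)^{1-s}.
$$

*Proof.* In (i) and (ii), we treat each $\theta$ separately and rotate coordinates so that $\theta=0$.

(i) We have $\int e^{itr}f_\theta(x,r)\,dr=\Phi(x)\int\Gamma(x-y,t)\,d\mu(y)$, where
$$
\Gamma(z,t)=\int e^{i(z\cdot\xi+t|\xi|)}|\xi|^{-1/2}\psi(|\xi|/R)\,\chi(\delta^{-1}\arg\xi)\,d\xi.
$$
Substitute $\xi=R(\eta_1,\delta\eta_2)$. The integrand is supported in the box $\frac14\le\eta_1\le2$, $|\eta_2|\le2$. On this box, the three functions
$$
q:=\frac{|\xi|}R=\sqrt{\eta_1^2+\delta^2\eta_2^2},\qquad
\frac{\arg\xi}\delta=\frac1\delta\arctan\frac{\delta\eta_2}{\eta_1},\qquad
|\xi|-\xi_1=\frac{R\delta^2\eta_2^2}{q+\eta_1}
$$
have $\eta$-derivatives of each order bounded uniformly in $R$. For $|t|\le3$, the same is therefore true of
$$
\omega_t(\eta)=e^{it(|\xi|-\xi_1)}q^{-1/2}\psi(q)\,\chi(\delta^{-1}\arg\xi).
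$$
Now
$$
\Gamma(z,t)=R^{3/2}\delta\int e^{i(R(z_1+t)\eta_1+R\delta z_2\eta_2)}\omega_t(\eta)\,d\eta.
$$
Integrating by parts, and using $R^{3/2}\delta\lesssim R$ and $R\delta\ge1/\delta$, we obtain
$$
|\Gamma(z,t)|\lesssim R\,w\big(R(z_1+t)\big)\,w(z_2/\delta).
$$
Integration in $t$ gives $\|f_\theta(x,\cdot)\|_*\lesssim\int w((x_2-y_2)/\delta)\,d\mu(y)$. Finally, $w_T(x)\,w((x_2-y_2)/\delta)\le w_T(y)$.

(ii) Let $b_n$ be the supremum of $\|f_\theta\|$ on the strip $n\le x_2/\delta<n+1$. The spectrum of $f_\theta(\cdot,r)$ lies in an $O(1)\times O(1/\delta)$ rectangle. Applying (S) with $1\times\delta$ rectangles and integrating in $r$ gives
$$
\delta\sum_nb_n^2\lesssim\int\|f_\theta\|^2\,dx.
$$
Since $a_{(\theta,n)}^2\lesssim\sum_{n'}w(n-n')^2b_{n'}^2$, the first inequality follows.

For the second, fix $x_1$ and $r$, substitute $\zeta=r\sin\alpha$ in the definition of $f_\theta$, and apply Plancherel in $x_2$. This yields
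$$
\int|f_\theta(x,r)|^2\,dx_2\lesssim\Big(\sup_{x_2}\Phi(x)^2\Big)\int_{|\alpha-\theta|\le\delta}|\hat\mu(re_\alpha)|^2\,d\alpha.
$$
Integrate in $x_1$ and $r$, sum over $\theta$, and use (1).

(iii) Consider the smoothed projections
$$
P(\alpha,v)=\frac1\delta\int w\Big(\frac{v-y\cdot e_\alpha^\perp}\delta\Big)\,d\mu(y),\qquad(\alpha,v)\in[0,2\pi)\times\mathbb R.
$$
Assign to $T=(\theta,n)$ the cell $C_T=[\theta,\theta+\delta)\times[n\delta,(n+1)\delta)$. These cells are disjoint and have area $\delta^2$. Since $|y|\le1$ on the support of $\mu$, we have $m_T\lesssim\delta P$ on $C_T$. Hence $m_T^2\lesssim\iint_{C_T}P^2$.

The Fourier transform of $P$ in $v$, at frequency $r\in\mathbb R$, is $\hat w(\delta r)\hat\mu(re_\alpha^\perp)$, and $|\hat w|\le2$. Split $P=P_1+P_2$ into the frequencies $|r|\le L$ and $|r|>L$. Then $|P_1|\lesssim L$, while $\iint|P_2|^2\lesssim(1+L)^{1-s}$ by Plancherel and (1). Summing over the cells of $\mathcal B$ proves (iii). ∎

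### Proof of Proposition 5

Let $\kappa$ be the smallest integer power of $2$ with $\kappa^4\ge R^{5/4-s}$, and put $K=\kappa^{-1/4}$. Since $5/4<s<2$, we have $R^{-1/4}\le\kappa\le1$.

Choose a Schwartz function $\phi$ on $\mathbb R$ with spectrum in $[-1,1]$ and $\hat\phi(0)=1$. By Poisson summation, $\sum_n\phi(\cdot-n)=1$. So $f_\theta=\sum_nf_{(\theta,n)}$, where the wave packet of $T=(\theta,n)$ is
$$
f_T(x,r)=\phi\big(\delta^{-1}x\cdot e_\theta^\perp-n\big)\,f_\theta(x,r).
$$
Since $|\phi|\lesssim w^2$, Lemma 6(i) and the definition of $a_T$ give
$$
\|f_T\|_*\lesssim m_Tw_T,\qquad\|f_T\|\lesssim a_Tw_T.\tag{7}
$$
Call $T$ *good* if
$$
m_T\le K\delta\qquad\text{and}\qquad a_T^2\le K^2\delta R^{1-s},
$$
and *bad* otherwise.

**Bad tubes.** Lemma 6(iii) with $L=0$ gives $\sum_Tm_T^2\lesssim1$. Together with Lemma 6(ii), this shows that there are $O(K^{-2}\delta^{-2})$ bad tubes. By (7) and Lemma 6(iii) with $L=K^{1/2}$,
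$$
\sum_{T\text{ bad}}\int\|f_T\|_*\,d\mu\lesssim\sum_{T\text{ bad}}m_T^2\lesssim K^{-1}+K^{(1-s)/2}\lesssim K^{-1/8}=\kappa^{1/32}.\tag{8}
$$

**Good tubes.** Let $F_\theta$ be the sum of the good packets in direction $\theta$. It is $f_\theta$ minus finitely many packets. Since $\sum_nw_{(\theta,n)}\lesssim1$, the bounds (7) and $|\phi|\lesssim w$ give
$$
\|F_\theta\|_*\lesssim K\delta,\qquad\|F_\theta\|^2\lesssim K^2\delta R^{1-s},\qquad\|F_\theta\|\lesssim\|f_\theta\|.\tag{9}
$$
By (9) and Lemma 6(ii), the functions $g_\theta=K^{-1}R^{(s-1)/2}F_\theta$ satisfy (b).

They also satisfy (a). Indeed, every point of the spectrum of $F_\theta(\cdot,r)$ lies within distance $1$ of some $re_\alpha+ve_\theta^\perp$ with $|\alpha-\theta|\le\delta$ and $|v|\le1/\delta$. Here $|v|/r\le\delta$, and Taylor's formula gives
$$
re_\alpha+ve_\theta^\perp=re_{\alpha+v/r}+O\big(|v|\delta+v^2/r\big)=re_{\alpha+v/r}+O(1).
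$$

Split $\Theta$ into $35$ classes according to $\lfloor\theta\rfloor$ and the residue of $\theta/\delta$ modulo $5$. Each class $\Theta'$ is a $5\delta$-separated subset of an interval $U=[j,j+1)$, as in Section 3. Fix a class. For each of the $\kappa^{-1}$ dyadic intervals $I\subset U$ of length $\kappa$, put $F_I=\sum_{\theta\in I\cap\Theta'}F_\theta$.

There are $O(\kappa^{-1})$ pairs $I,J$ that are equal or adjacent. For these we use the first bound in (9), which gives $\|F_I\|_*\|F_J\|_*\lesssim K^2\kappa^2$ everywhere.

For every other pair, the inequality $\|\cdot\|_*\lesssim\|\cdot\|$, Cauchy–Schwarz and Proposition 3 give
$$
\int\|F_I\|_*\|F_J\|_*\,d\mu\lesssim K^2R^{1-s}\big(\kappa^{-2}R^{1/2}\big)^{1/2}=K^2\kappa^{-1}R^{5/4-s}\le K^2\kappa^3.
$$
Summing over all pairs,
$$
\int\Big(\sum_I\|F_I\|_*\Big)^2d\mu\lesssim\kappa^{-1}\cdot K^2\kappa^2+\kappa^{-2}\cdot K^2\kappa^3\lesssim\kappa^{1/2}.
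$$
By Cauchy–Schwarz, the good packets of each class contribute $O(\kappa^{1/4})$ to the left side of (6). Together with (8), this proves (6) with $c=(s-\frac54)/128$. ∎

## 5. Distances and trees

*Proof of Theorem 2.* Define Schwartz functions $\mu_R$, for $R=1,2,4,\dots$, by
$$
\hat\mu_1=\psi_0(|\xi|)\,\hat\mu,\qquad\hat\mu_R=\psi(|\xi|/R)\,\hat\mu\quad(R\ge2).
$$
The partial sums of $\sum_R\mu_R$ are convolutions of $\mu$ with an approximate identity. Using polar coordinates about $x$, we get, for every $x$ and every $h\in C_c([0,3))$,
$$
\int h\,d\nu_x=\sum_R\int_0^3h(t)D_R(x,t)\,dt,\tag{10}
$$
where
$$
D_R(x,t)=t\int_0^{2\pi}\mu_R(x+te_\alpha)\,d\alpha=\frac t{2\pi}\int e^{ix\cdot\xi}J_0(t|\xi|)\,\hat\mu_R(\xi)\,d\xi.
$$
The Bessel function satisfies
$$
J_0(z)=(2\pi z)^{-1/2}\big(e^{i(z-\pi/4)}+e^{-i(z-\pi/4)}\big)+O(z^{-3/2})\qquad(z>0).
$$
For $z\ge1$ this is the classical asymptotic formula, and for $z<1$ it follows from $|J_0|\le1$. Hence, for $R\ge2$ and $0<t<3$,
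$$
|D_R(x,t)|\lesssim|u_R(x,t)|+|u_R(x,-t)|+t^{-1/2}\int|\hat\mu_R(\xi)|\,|\xi|^{-3/2}\,d\xi.
$$
The last integral is $O(R^{(1-s)/2})$ by Cauchy–Schwarz and (1). For large $R$, Proposition 5 now gives
$$
\int\!\!\int_0^3|D_R(x,t)|\,dt\,d\mu(x)\lesssim R^{-c}+R^{(1-s)/2}.
$$
This is summable over dyadic $R$, and each of the finitely many remaining $D_R$ is bounded for $0<t<3$.

So, for $\mu$-almost every $x$, the series $\sum_RD_R(x,\cdot)$ converges absolutely in $L^1(0,3)$. For $x$ in the support of $\mu$, the measure $\nu_x$ is supported in $[0,2]$. By (10), the sum of the series is its density. ∎

*Proof of Theorem 1.* By Frostman's lemma, $E$ supports a measure $\mu$ as in Theorem 2. Let $G\subset E$ be a Borel set with $\mu(G)=1$ such that $\nu_x$ is absolutely continuous for all $x\in G$. We show that every $x\in G$ works for every pinned tree.

Fix $x\in G$ and $\mathcal T$. Let $x_0=x$, let $x_1,\dots,x_k$ be independent random points with law $\mu$, and put $t_i=|x_i-x_{p(i)}|$. We claim that $(t_1,\dots,t_i)$ has an absolutely continuous law for each $i\le k$. For $i=1$, the law is $\nu_x$.

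Suppose the claim holds for $i-1$, and let $Z\subset\mathbb R^i$ be a Borel null set. By Fubini's theorem and the induction hypothesis, the slice
$$
\{t:(t_1,\dots,t_{i-1},t)\in Z\}
$$
is almost surely Lebesgue null. Given $x_1,\dots,x_{i-1}$, the variable $t_i$ has law $\nu_{x_{p(i)}}$. This law is almost surely absolutely continuous, because $x_{p(i)}\in G$ almost surely. Thus $(t_1,\dots,t_i)\in Z$ with probability zero, which proves the claim.

Since $\mu$ has no atoms, the points $x_0,\dots,x_k$ are almost surely distinct. The absolutely continuous law of $(t_1,\dots,t_k)$ therefore gives mass one to the $\sigma$-compact set $\Delta_x^{\mathcal T}(E)$. Hence this set has positive Lebesgue measure. ∎
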